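# Bits through Sliding Windows

Claude

*Autonomous unpublished manuscript*

### Abstract

A cognitive radio that overhears the ARQs of a legacy packet link can protect that link's long-run rate. Eswaran, Gastpar, and Ramchandran asked how much capacity the radio loses if the rate must instead be met in every window of $L$ slots. We answer this question for time-invariant interference. When both ends of the cognitive link hear the ARQs, the loss is asymptotic to $\frac12(3\pi\lambda\sigma^2\sqrt{\kappa}/L)^{2/3}$, for every discrete memoryless channel and almost every binding target rate. Here $\lambda$ and $\kappa$ are the slope and curvature of the tradeoff between rate and interference, and $\sigma^2$ is the variance of an ARQ bit. When only the transmitter hears the ARQs, the loss still has exact order $L^{-2/3}$ for channels with linearly independent rows. For the noiseless channel with deterministic interference, we find the capacity exactly, for every window length and budget, in terms of the roots of one polynomial of degree $L$. In particular, this gives the capacity of every binary sliding-window weight constraint.

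## I. INTRODUCTION

A legacy system that carries voice or control traffic gains little from a promise about its long-run throughput. It needs a share of its packets delivered in every short interval. A cognitive radio that enters its band should therefore respect a constraint on every window of time.

Eswaran, Gastpar, and Ramchandran [1] modeled the legacy system, or primary, as a packet erasure link whose erasure probability depends on the cognitive radio's input. The radio eavesdrops on the primary's ACK/NAK feedback (ARQs). For a long-run guarantee and time-invariant interference, they showed that the radio's capacity is a capacity-cost function. They left open the cost of a sliding-window guarantee [1, Sec. VI-B].

Two lines of work bear on this question. The first treats delay through queues. For example, [2] maximizes secondary throughput under a bound on the primary's mean delay, and Berry and Gallager [3] found an inverse-square tradeoff between power and mean delay on fading channels. The second studies binary sequences with bounded weight in every window, motivated by phase-change memories [4] and energy transfer [5], [6]. There, the noiseless capacity is computed from matrices or linear systems whose size is in general exponential in the window length. For noisy channels, bounds are available [6], [7]. To our knowledge, neither a general formula for the noiseless capacity nor the rate of convergence for long windows was known.

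*Example 1 (from [1]):* The radio has a noiseless channel with $P+1$ inputs. The silent symbol $x_{\text{off}}$ lets the primary's packet through, and the other $P$ symbols erase it. If a fraction $q<P/(P+1)$ of the packets may be erased in the long run, the capacity is $h(q)+q\log P$, where $h$ is the binary entropy. Now allow at most $w=\lfloor qL\rfloor$ erasures in each window of $L$ slots.

The following heuristic suggests the answer. Cut the running count of erasures into pieces of length $L$, lower the $j$-th piece by $jw$, and draw the pieces over a common interval. The constraint says that they do not cross. This device goes back to work on moving sums by Shepp [8] and Naus [9]. A mean spacing $s$ between the pieces is unused budget, and costs $\lambda s/L$ per slot, where $\lambda=\log\frac{P(1-q)}q$. Keeping random walks of variance $\sigma^2=q(1-q)$ from crossing costs about $\pi^2\sigma^2/(6s^2)$ nats per step [10]. The sum is smallest when $s$ has order $L^{1/3}$, and then equals $\frac12(3\pi\sigma\lambda/L)^{2/3}$.

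We prove this law and extend it to noisy channels and random erasures. In that setting the radio cannot choose the erasure pattern and must steer it by feedback.

Section II gives the model and results. Section III describes the strategies, and Section IV proves the converses. Section V contains examples, and Section VI states what remains open.

## II. PROBLEM SETUP AND MAIN RESULT

Logarithms are natural. We write $D(\cdot\|\cdot)$ for relative entropy, identifying a number in $[0,1]$ with a Bernoulli law. For a sequence $Z_i$, the symbol $\langle Z_i\rangle$ denotes the average of $\mathbb E Z_i$ over the slots of the block under discussion.

### A. Channel Model and Coding

The alphabets $\mathcal X\ni x_{\text{off}}$ and $\mathcal Y$ are finite. Let $E_i=1$ if the primary's $i$-th packet is erased, and $E_i=0$ otherwise. Given $X_i=x$ and the past, $Y_i\sim p(\cdot|x)$ and $E_i\sim\text{Bernoulli}(\epsilon_x)$ are independent. The smallest erasure probability is $\epsilon_0=\epsilon_{x_{\text{off}}}$. We take the $\epsilon_x$ as known, and remove this assumption in Section III-D.

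In a code of length $n$ and rate $R$, the message $W$ consists of $\lfloor nR/\log2\rfloor$ uniform bits, and $X_i$ is a function of $(W,E^{i-1})$. The decoder observes $O^n$, and we consider two cases.

- *Shared ARQs:* $O_i=(Y_i,E_i)$.
- *Encoder-only ARQs*, as in [1]: $O_i=Y_i$.

Let $N_i=E_{i-L+1}+\dots+E_i$. A code is *valid* for $(L,w,\eta)$ if

$$\sum_{i=L}^n\mathbb P(N_i>w)\le\eta n. \tag{1}$$

For $\eta=0$, no window is ever violated. A rate is *achievable* if valid codes of that rate exist for all large $n$, with error probability tending to zero. The two capacities are denoted $C_{\rm s}(L,w,\eta)$ and $C_{\rm e}(L,w,\eta)$.

For a target packet rate $R_{\rm p}$, put

$$q=1-R_{\rm p},\qquad \sigma^2=q(1-q),\qquad w=\lfloor qL\rfloor .$$

Some violations are unavoidable when $\epsilon_0>0$. As $L\to\infty$, we assume that $\eta=\eta_L$ satisfies

$$\eta_L=o(L^{-2/3}),\quad\text{and either }\ \epsilon_0=0\ \text{ or }\ \log(1/\eta_L)=o(L^{1/3}). \tag{2}$$

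This allows $\eta_L=L^{-k}$ for any $k\ge1$, and $\eta_L=0$ when $\epsilon_0=0$.

### B. The Long-Run Tradeoff

For $\epsilon_0\le a\le\max_x\epsilon_x$, define the concave function

$$f(a)=\max_{p(x):\,\mathbb E\epsilon_X=a}I(X;O),$$

written $f_{\rm s}$ or $f_{\rm e}$ in the two cases. Call an interior point $q$ *regular* if

$$f(q+\delta)=f(q)+\lambda\delta-\tfrac12\kappa\delta^2+o(\delta^2)\quad\text{with }\lambda>0. \tag{3}$$

A concave function has a second-order expansion almost everywhere. The condition $\lambda>0$ says that the primary's target restricts the radio. In that case, $f_{\rm e}(q)$ is the rate-interference budget function of [1].

With shared ARQs, $\kappa\ge1/\sigma^2$ automatically. Indeed, $I(X;Y,E)=h(\mathbb E\epsilon_X)+H(Y|E)-H(Y,E|X)$, so $f_{\rm s}-h$ is concave.

### C. Contributions

*Proposition 1:* For every channel, if $q$ is regular for $f_{\rm s}$ and (2) holds, then

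$$C_{\rm s}(L,w,\eta_L)=f_{\rm s}(q)-(1+o(1))\,\Delta_L,\qquad \Delta_L=\frac12\left(\frac{3\pi\lambda\sigma^2\sqrt\kappa}{L}\right)^{2/3}. \tag{4}$$

*Proposition 2:* If the vectors $p(\cdot|x)$ are linearly independent, $q$ is regular for $f_{\rm e}$, and (2) holds, then

$$C_{\rm e}(L,w,\eta_L)=f_{\rm e}(q)-\Theta(L^{-2/3}).$$

*Proposition 3:* Let $1\le w\le L-1$ be arbitrary. For $\zeta>0$, let $y_1,\dots,y_w$ be the $w$ roots of

$$y^{w+1}(1-y)^{L-w-1}=\zeta \tag{5}$$

that are farthest from $1$, and put $\Lambda=\prod_{j=1}^w(1-y_j)$. Exactly one $\zeta$ satisfies $\zeta\Lambda^L=P^{w+1}$. For this $\zeta$, the capacity of Example 1 with $\eta=0$ is $\log\Lambda$.

Proposition 1 combines Theorems 2 and 4. Proposition 2 combines Theorems 3 and 5. Proposition 3 follows from Theorem 1.

## III. ACHIEVABLE STRATEGIES

We first solve the noiseless problem. Its optimal erasure process then serves as a reference that the radio tracks on a general channel. A third protocol keeps the control signal simple enough that the decoder can do without the ARQs.

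### A. Maximum-Entropy Protocol

Call a binary sequence *admissible* if at least $L-w$ zeros lie between each one and the $w$-th one after it. For lengths $n\ge L$, this says that every window has at most $w$ ones.

While writing such a sequence, let $s_k$ be the number of zeros still required before the $k$-th future one. The state $s$ satisfies $0\le s_1\le\dots\le s_w\le L-w$ and starts at $0$. Writing a zero or a one leads, respectively, to

$$s^0=\big((s_1-1)^+,\dots,(s_w-1)^+\big),\qquad s^1=(s_2,\dots,s_w,L-w).$$

A one is allowed only if $s_1=0$. Define

$$\Phi(s)=\det\big[(1-y_j)^{-s_k}\,y_j^{-k}\big]_{j,k=1}^w,\qquad v(s)=\Phi(s)/\Phi(0).$$

This is a Bethe ansatz. Equations of the form (5) also arise for the totally asymmetric exclusion process on a ring [11].

*Theorem 1:* The relation $t^{w+1}=\zeta\Lambda^L$ defines an increasing bijection $\zeta\mapsto t$ of $(0,\infty)$. The vector $v$ is positive, and

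$$v(s^0)+t\,\mathbb I_{\{s_1=0\}}\,v(s^1)=\Lambda v(s). \tag{6}$$

*Proof:* Put $M=w+1$. There are three parts.

*1) The roots.* As $\zeta\to0$, $M$ roots of (5) are asymptotic to $\zeta^{1/M}e^{2\pi\mathrm ij/M}$, $0\le j\le w$, and the rest tend to $1$. Follow the roots with $1\le j\le w$ as $\zeta$ grows. The only multiple root that can occur is a double root at $M/L$, when $M<L$. It is formed by the two roots in $(0,1)$. Hence the roots we follow remain simple, and they form a set closed under conjugation.

For small $\zeta$, they are strictly the $w$ farthest from $1$. By (5), two roots at the same distance from $1$ have the same modulus, so they are equal or conjugate. Thus no other root can ever tie with one of ours. The roots we follow are therefore $y_1,\dots,y_w$ for every $\zeta$.

The products $\Lambda$ and $\prod_j(-y_j)$ are real and never vanish. They are positive for small $\zeta$, and hence always. Taking moduli in (5) shows that

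$$t=\frac{\zeta\Lambda}{\prod_j(-y_j)}=\zeta\prod_{j=1}^w\left|\frac{1-y_j}{y_j}\right| \tag{7}$$

satisfies $t^M=\zeta\Lambda^L$.

*2) The eigenvalue equation.* Let $a$ and $c$ be the columns with entries $1/(1-y_j)$ and $1/y_j$. With entrywise products,

$$ac=a+c,\qquad a^{L-w}c^{w+1}=a/\zeta .$$

If $s_1\ge1$, then $\Phi(s^0)=\Lambda\Phi(s)$ directly.

Otherwise, let $s_1=\dots=s_r=0$ be the vanishing coordinates. Write $*$ for the columns $a^{s_k}c^k$ with $k>r$, and put $\Gamma=\det[a,c^2,\dots,c^r,*]$. Since $ac^k-ac^{k-1}=c^k$, column operations give

$$\Phi(s^0)=\Lambda\det[ac,\dots,ac^r,*]=\Lambda\det[a+c,c^2,\dots,c^r,*]=\Lambda\Phi(s)+\Lambda\Gamma.$$

By (7),

$$\Phi(s^1)=\Big(\prod_jy_j\Big)\det[c^2,\dots,c^r,*,a/\zeta]=-\Lambda\Gamma/t .$$

Since $\Phi(0)$ is a nonzero Vandermonde determinant, (6) follows.

*3) Positivity.* Conjugation permutes the rows, so $v$ is real. It is also continuous in $\zeta$. We have

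$$v(s)=\frac{\det[y_j^{w-k}(1-y_j)^{-s_k}]}{\det[y_j^{w-k}]},$$

which tends to $1$ as $\zeta\to0$, by taking divided differences of the rows.

The set of $\zeta$ for which $v>0$ is therefore nonempty and open. It is also closed. Indeed, if $v\ge0$ and $v(s)=0$, then (6) gives $v(s^0)=0$, and repeating this contradicts $v(0)=1$. So $v>0$ for all $\zeta$.

Equation (6) at $s=0$ gives $\Lambda\ge1$. Hence the continuous function $t=(\zeta\Lambda^L)^{1/M}$ runs from $0$ to $\infty$. Iterating (6) shows that, up to factors bounded in $n$,

$$\sum_{e^n\text{ admissible}}t^{e_1+\dots+e_n}\asymp\Lambda^n. \tag{8}$$

Thus $t$ determines $\Lambda$, and then $\zeta$. The map is injective, and hence increasing. ∎

For $t=P$, the sum in (8) counts the permitted input sequences of Example 1. This proves Proposition 3.

The *maximum-entropy protocol* is the Markov chain that writes a zero in state $s$ with probability $v(s^0)/(\Lambda v(s))$, and a one otherwise. This is Shannon's construction [12]. We use its stationary version. Let $\tilde E_i$ be its output, let $\tilde q_i$ be the probability of a one given the current state, and let $\bar q=\mathbb E\tilde E_i$.

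### B. Tracking Protocol

We now turn to general channels. A *block strategy* chooses inputs for $m$ slots, using the ARQs in that block and private randomness $\Omega$. It is *safe* if, for every $i\le m$, the slots $(i-L,i]\cap[1,m]$ contain $w$ or more erasures with probability at most $1/m$.

Lemma 6 provides a length $m=m_L$, with $m\ge L^2$ and $\log m=o(L^{1/3})$, for which every safe strategy gives

$$C\ge m^{-1}I(\Omega;O^m)-O(1/L). \tag{9}$$

Set $\gamma=L^{-1/3}\log m$, so that $\gamma\to0$, and let

$$d=\gamma^{1/4}L^{1/3},\qquad \tau=\gamma^{-1/4}L^{1/3},\qquad \theta=\frac{\lambda}{\kappa\sigma^2}.$$

The encoder simulates the maximum-entropy protocol with budget $w'=w-1-\lceil2d\rceil$ and weight $t=e^\theta q/(1-q)$. It records the tracking error $e_i=\sum_{k\le i}(\tilde E_k-E_k)$. In slot $i$, it acts as follows.

1) It clips $e_{i-1}/\tau$ to $[-d/\tau,d/\tau]$, calls the result $\delta_i$, and sets $q_i=\bar q+\delta_i$.
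2) It draws $X_i$ from an input law that achieves $f_{\rm s}(q_i)$.
3) After hearing $E_i$, it draws $\tilde E_i$ by the maximal coupling. Thus, given the past, $\tilde E_i\sim\text{Bernoulli}(\tilde q_i)$, and $\tilde E_i\ne E_i$ with probability $|\tilde q_i-q_i|$.

Step 3 lets the reference absorb most of the randomness of the erasures without changing its own law. Step 1 slowly corrects the rest.

*Theorem 2:* Under the assumptions of Proposition 1, $C_{\rm s}\ge f_{\rm s}(q)-(1+o(1))\Delta_L$.

*Proof:* Put $\bar D=\mathbb E D(\tilde q_i\|\bar q)$. Appendix I establishes three facts.

1) The reference satisfies $\bar q\le q$ and $\lambda(q-\bar q)+\kappa\sigma^2\bar D\le(1+o(1))\Delta_L$. (Lemma 1)
2) The strategy is safe, and $\langle\delta_i\rangle=o(L^{-2/3})$. (Lemma 3)
3) $\langle\delta_i^2\rangle\le2\sigma^2\bar D+o(L^{-2/3})$. (Lemma 4)

Let $V$ be the part of $\Omega$ used for the reference's initial state and for Step 3. Then $q_i$ is a function of $(V,O^{i-1})$, so

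$$I(\Omega;O^m)\ge I(\Omega;O^m|V)=\sum_iI(X_i;O_i|V,O^{i-1})=m\langle f_{\rm s}(q_i)\rangle .$$

Since $q_i\to q$ uniformly, (3) and the three facts give

$$\langle f_{\rm s}(q_i)\rangle\ge f_{\rm s}(q)-\lambda(q-\bar q)-\kappa\sigma^2\bar D-o(L^{-2/3})\ge f_{\rm s}(q)-(1+o(1))\Delta_L.$$

Now apply (9). ∎

### C. Sample-and-Hold Protocol

If the decoder does not hear the ARQs, we subtract the entropy of the control signal from the rate. We therefore need a control that uses only $O(L^{-2/3})$ nats per slot.

Let $a=\lceil\frac13\log_2L\rceil$. Choose a constant integer $a_0$ such that $q\pm2^{1-a_0}$ lie in the domain of $f_{\rm e}$. For levels $k=0,\dots,K$, where $K=a-a_0$, put

$$\beta_k=2^{k-a},\qquad T_k=\beta_k^{-2},\qquad b_0=0,\qquad b_{k+1}=b_k+2(k+1)/\beta_k .$$

Further, let

$$B=b_K+\frac{4+\log(16m)}{\beta_K}=O(L^{1/3}),\qquad \hat q=q-\frac{2B+2}{L},\qquad S_i=\sum_{j\le i}(E_j-\hat q).$$

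Each level has a register $\Theta_k$. At every multiple $i$ of $T_k$, it is set to $\operatorname{sign}(S_i)$ if $|S_i|>b_k$, and to zero otherwise. In slot $i$, let $k$ be the highest level with a nonzero register, and set $q_i=\hat q-\Theta_k\beta_k$. If all registers are zero, set $q_i=\hat q$. The input is drawn from a law that achieves $f_{\rm e}(q_i)$.

*Theorem 3:* If $q$ is regular for $f_{\rm e}$ and (2) holds, then $C_{\rm e}\ge f_{\rm e}(q)-O(L^{-2/3})$.

*Proof:* Lemma 5 gives

$$\mathbb P(|S_i|>B)\le\frac1{2m},\qquad \mathbb P(\Theta_k\ne0)=O(e^{-2k}).$$

The first bound shows that the strategy is safe and that $\langle q_i-\hat q\rangle=\mathbb ES_m/m=O(1/L)$. Since $e^2>4$, the second gives

$$\langle(q_i-\hat q)^2\rangle\le\sum_k\beta_k^2\,O(e^{-2k})=O(L^{-2/3}).$$

Hence $\langle f_{\rm e}(q_i)\rangle\ge f_{\rm e}(q)-O(L^{-2/3})$. Summing the entropies of the register values also gives

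$$H(q^m)\le\sum_k\frac m{T_k}\,O\big((k+1)e^{-2k}\big)=O(mL^{-2/3}).$$

Write $\Omega=U^m$, where $U_i$ is the independent randomness that selects $X_i$ given $q_i$. Then

$$I(U^m;Y^m)\ge I(U^m;Y^m,q^m)-H(q^m)\ge\sum_iI(U_i;Y_i|q_i)-H(q^m).$$

The sum equals $m\langle f_{\rm e}(q_i)\rangle$, and (9) completes the proof. ∎

### D. Unknown Erasure Probabilities

Training, as in [1], removes the need to know $\vec\epsilon=(\epsilon_x)$. Here the decoder recovers an initial segment of a long message, whose length may depend on $\vec\epsilon$.

*Fact:* Fix $L$, $w$, $\eta>0$, and $0<\delta<1/6$. There is one sequence of codes that, for every $\vec\epsilon$, is valid for large $n$ and reliably delivers any rate below $(1-6\delta)\,C(L,w,\eta/2)$.

*Proof:* Send each input $\lceil\sqrt n\rceil$ times. The resulting estimate of $\vec\epsilon$ is accurate to $n^{-1/5}$ with probability tending to one. With encoder-only ARQs, send the counts to the decoder in $\lceil\sqrt n\rceil$ further slots. This is possible unless the channel has zero capacity.

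Both ends then select, by a fixed rule, a largest code of length $n'=\lfloor n^{1/10}\rfloor$ that, under the estimate, is valid for $2\eta/3$ and has error at most $\delta$. On $n'$ slots, the true and estimated laws differ by $o(1)$ in total variation. So the selected code has rate at least $C(L,w,\eta/2)-o(1)$. Under the true law, it is valid for $3\eta/4$ and has error at most $2\delta$.

Use it as the inner code of a Reed–Solomon code that corrects a fraction $3\delta$ of errors. The outer symbols are uniform and pairwise independent, so decoding succeeds by Chebyshev's inequality. Training and block boundaries affect $o(n)$ windows. ∎

In this fact, $\vec\epsilon$ ranges over the values for which valid codes exist at level $\eta/2$. Consequently, when $\log(1/\eta_L)=o(L^{1/3})$, Propositions 1 and 2 also hold for unknown erasure probabilities.

## IV. CONVERSE

For each $L$, take a valid code whose rate is within $1/L$ of capacity. Take $n$ so large that the Fano term and all end effects below are $O(1/L)$.

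Let $G_i=w-N_i$ be the unused budget, with $G_i=0$ for $i<L$. For $K\ge1$, let $\rho_K(z)=z^++Kz^-$. Validity gives $\langle G_i^-\rangle\le\eta_LL=o(L^{1/3})$. Hence, for each fixed $K$,

$$q-\langle E_i\rangle\ge L^{-1}\langle\rho_K(G_i)\rangle-o(L^{-2/3}). \tag{10}$$

### A. Shared ARQs

*Theorem 4:* Under the assumptions of Proposition 1, $C_{\rm s}\le f_{\rm s}(q)-(1-o(1))\Delta_L$.

*Proof:* Let $q_i=\mathbb P(E_i=1|E^{i-1})$. Then

$$I(W;O^n)\le\sum_i\big[H(O_i|E^{i-1})-H(O_i|X_i)\big]\le n\langle f_{\rm s}(q_i)\rangle .$$

Put $\varphi(\delta)=f_{\rm s}(q)+\lambda\delta-f_{\rm s}(q+\delta)$, which is convex and nonnegative. Fano's inequality and (10) give

$$f_{\rm s}(q)-C_{\rm s}\ge\frac\lambda L\langle\rho_K(G_i)\rangle+\langle\varphi(q_i-q)\rangle-o(L^{-2/3}). \tag{11}$$

Pass to a subsequence along which $L^{2/3}(f_{\rm s}(q)-C_{\rm s})$ tends to its limit inferior $\alpha$. We may assume that $\alpha$ is finite.

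*1) Reduction to finitely many paths.* Fix $N\ge2$ and $T>2$. The *box* at origin $i$ consists of the slots $i+jL+k$ with $1\le j\le N$ and $1\le k\le TL^{2/3}$. Define

$$x_j(u)=L^{-1/3}\sum_{1\le k\le uL^{2/3}}(E_{i+jL+k}-q),\qquad 0\le u\le T,$$

$$\Psi_K(x)=\sum_{j=1}^{N-1}\inf_{g\in\mathbb R}\int_0^T\rho_K\big(g+x_j(u)-x_{j+1}(u)\big)\,du .$$

For $k=\lfloor uL^{2/3}\rfloor$, we have

$$G_{i+(j+1)L+k}-G_{i+(j+1)L}=L^{1/3}\big(x_j(u)-x_{j+1}(u)\big).$$

Choose $g=L^{-1/3}G_{i+(j+1)L}$ and average over origins. By (11), some origin satisfies

$$\lambda\,\mathbb E\Psi_K(x)+\sum_{k\in\text{box}}\mathbb E\varphi(q_k-q)\le NT\alpha+o(1). \tag{12}$$

*2) Removal of large controls.* Fix $0<c<\kappa\sigma^2$. By (3), there is $\vartheta>0$ such that $\varphi(\delta)\ge cD(q+\delta\|q)$ for $|\delta|\le\vartheta$. In each slot of the box with $|q_k-q|>\vartheta$, replace $E_k$ by a fresh Bernoulli$(q)$ bit. Call the resulting paths $x'$.

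By convexity, $\varphi$ is bounded away from zero on these slots. So (12) shows that their expected number is $O(1)$. Since $\Psi_K$ is Lipschitz in the supremum norm, $\mathbb E|\Psi_K(x)-\Psi_K(x')|\to0$.

Let $\mathcal D$ be the relative entropy of the modified bits with respect to i.i.d. Bernoulli$(q)$ bits. By the chain rule and convexity, $c\mathcal D$ is at most the sum in (12).

*3) Passage to Brownian motion.* The Gibbs variational inequality now gives

$$NT\alpha+o(1)\ge\lambda\,\mathbb E\Psi_K(x')+c\mathcal D\ge-c\log\mathbb E_{\rm iid}\,e^{-(\lambda/c)\Psi_K}.$$

By Donsker's theorem, the last expectation converges to its value for $N$ independent Brownian motions of variance $\sigma^2$. On continuous paths, as $K\to\infty$, $\Psi_K$ increases to

$$\Psi(x)=\sum_{j=1}^{N-1}\int_0^T\Big(x_j-x_{j+1}-\min_{[0,T]}(x_j-x_{j+1})\Big)\,du. \tag{13}$$

Let $K$, then $T$, and then $N$ tend to infinity. Lemma 7 gives $\alpha\ge\frac c2(3\pi\sigma\lambda/c)^{2/3}$. Letting $c\uparrow\kappa\sigma^2$ yields the constant in (4). ∎

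### B. Encoder-Only ARQs

Revealing the ARQs to the decoder can raise the long-run capacity, so Theorem 4 does not settle this case. Instead, we show that the window constraint leaves a detectable trace in the outputs.

*Theorem 5:* Under the assumptions of Proposition 2, $\liminf_L L^{2/3}(f_{\rm e}(q)-C_{\rm e})>0$.

*Proof:* Realize $E_i=\mathbb I_{\{V_i<\epsilon_{X_i}\}}$ with independent uniform variables $V_i$. Let $p_i$ be the law of $X_i$ given $(Y^{i-1},V^{i-1})$. Let $Q_i$ be its output law, and $I(p_i)$ its mutual information. Then $I(W;Y^n,V^n)\le\sum_i\mathbb E I(p_i)$.

Let $p^*$ achieve $f_{\rm e}(q)$, with output law $Q$. It maximizes $I(p)-\lambda\mathbb E\epsilon_X$, so the Kuhn–Tucker conditions give

$$D(p(\cdot|x)\|Q)\le f_{\rm e}(q)+\lambda(\epsilon_x-q)\quad\text{for all }x.$$

Also, $I(p_i)=\sum_xp_i(x)D(p(\cdot|x)\|Q)-D(Q_i\|Q)$. With (10), this yields

$$f_{\rm e}(q)-C_{\rm e}\ge\frac\lambda L\langle|G_i|\rangle+\langle D(Q_i\|Q)\rangle-o(L^{-2/3}).$$

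Suppose the left side is $o(L^{-2/3})$ along a subsequence. Put $T=\lfloor L^{2/3}\rfloor$, $I_1=(i,i+T]$, and $I_2=I_1+L$. By averaging, there is an origin $i$ such that

$$\mathbb E|G_{i+L}|+\mathbb E|G_{i+L+T}|=o(\sqrt T),\qquad\sum_{k\in I_1\cup I_2}\mathbb E D(Q_k\|Q)=o(1).$$

Write $\nabla Z=T^{-1/2}\big(\sum_{I_1}Z_k-\sum_{I_2}Z_k\big)$. The first estimate gives $\nabla E\to0$ in probability. By the second and Pinsker's inequality, the pairs $(Y_k,V_k)$ on $I_1\cup I_2$ are within $o(1)$ in total variation of an i.i.d. sequence with law $Q\times\text{Uniform}$. Linear independence also forces the laws of these $X_k$ to converge uniformly to $p^*$.

By linear independence, there is a function $g$ with $\mathbb E[g(Y)|X=x]=\epsilon_x$ for all $x$. Put $Z_k=g(Y_k)+1-2V_k$. Then $\nabla(Z-E)$ converges in law to $\mathcal N(0,2\operatorname{Var}Z)$, where single-letter moments are taken under $p^*$.

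On the other hand, the $Z_k-E_k$ are bounded martingale differences. Thus $(\nabla(Z-E))^2$ is uniformly integrable, and its mean tends to $2\operatorname{Var}(Z-E)$. It follows that $\operatorname{Var}(Z-E)=\operatorname{Var}Z$. But

$$\operatorname{Cov}(Z,E)=\operatorname{Var}(\epsilon_X)+\mathbb E[\epsilon_X(1-\epsilon_X)]=\sigma^2,$$

so $\operatorname{Var}(Z-E)=\operatorname{Var}Z-\sigma^2$. This is a contradiction. ∎

### C. No ARQs

*Fact:* Suppose that $0<\epsilon_x<1$ for all $x$, that $q$ is regular for $f_{\rm e}$, and that (2) holds. If neither end hears the ARQs, then $\sqrt L$ times the loss from $f_{\rm e}(q)$ tends to infinity.

*Proof:* Given $W$, the erasures are independent. Fix $A>0$. By the Berry–Esseen theorem, there is $c_A>0$ such that, for large $L$, $\mathbb P(N_i>w|W)\ge c_A$ whenever $\mathbb E[N_i|W]>w-A\sqrt L$. Validity then gives $\langle E_i\rangle\le q-A/\sqrt L+o(L^{-2/3})$. By Fano's inequality and concavity, the loss is at least $(\lambda A-o(1))/\sqrt L$. Since $A$ is arbitrary, the claim follows. ∎

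Under a window guarantee, the ARQs are therefore valuable even when the erasure probabilities are known.

## V. EXAMPLES

*Example 1, continued:* For $w=1$, Proposition 3 reduces to the run-length equation $\Lambda^L-\Lambda^{L-1}=P$. For $L=2(w+1)$, the roots are explicit. With $\omega=e^{2\pi\mathrm i/(w+1)}$, the solution is parametrized by $z>0$ as

$$\Lambda=\prod_{j=1}^w\frac{1+\sqrt{1-z\omega^j}}2,\qquad P=\frac{z\Lambda^2}4 .$$

For $R_{\rm p}=1/2$ and $P\ge2$, Proposition 1 gives

$$C=\log2+\tfrac12\log P-\big(\tfrac12+o(1)\big)\left(\frac{3\pi\log P}{2L}\right)^{2/3}.$$

The case $P=1$ of Proposition 3 is the capacity of the binary constraint in [4], and, after exchanging zeros and ones, of the sliding-window constraint in [5], [6]. For instance, $L=4$ and $w=2$ give $\Lambda\approx1.714$.

*Example 2:* Keep the noiseless channel, but let the silent symbol erase with probability $\epsilon_0$ and the other symbols with probability $\epsilon_1>\epsilon_0$. Put $b=(q-\epsilon_0)/(\epsilon_1-\epsilon_0)$, and suppose $0<b<P/(P+1)$. Then $f_{\rm s}(q)=f_{\rm e}(q)=h(b)+b\log P$, and

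$$\Delta_L=\frac12\left(\frac{3\pi\,q(1-q)\log\frac{P(1-b)}b}{(\epsilon_1-\epsilon_0)^2\sqrt{b(1-b)}\;L}\right)^{2/3}.$$

This is the asymptotic loss with shared ARQs. Since $C_{\rm e}\le C_{\rm s}$, it is also an explicit asymptotic lower bound on the loss with encoder-only ARQs.

*Example 3:* Take a binary symmetric channel with crossover probability $\alpha<1/2$, and let $\epsilon_0=0$ and $\epsilon_1=1$. The encoder-only problem with $\eta=0$ is ordinary coding under a hard window constraint on the input weight, as in [6]. For $0<q<1/2$, Proposition 2 gives the capacity

$$h\big(q(1-\alpha)+(1-q)\alpha\big)-h(\alpha)-\Theta(L^{-2/3}).$$

*Example 4:* Proposition 2 needs some condition on the channel. In [1, Example 2], the silent symbol causes no erasures and produces a uniform output. The other $P$ symbols are noiseless and always erase. Here $f_{\rm e}(q)=q\log P$, and a periodic schedule with $w$ active slots out of $L$ loses only $O(1/L)$.

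## VI. DISCUSSION

A window guarantee costs the cognitive radio a rate of order $L^{-2/3}$. With shared ARQs, the leading constant depends on the channel only through $\lambda$ and $\kappa$. It is also the same throughout the range (2) of violation probabilities. Three questions remain.

### A. The Constant with Encoder-Only ARQs

Proposition 2 determines the order of the loss but not its constant. Finding the constant appears to require the best tradeoff between the quality of a control signal and its entropy.

### B. Time-Varying Interference

If $\epsilon_0=0$, the codes of Proposition 3 protect every window however the other erasure probabilities vary. We have not determined the best rate for time-varying interference.

### C. Gaussian Channels

Our proofs use finite alphabets and binary interference events. We expect the exponent $2/3$ to persist for a Gaussian channel with a sliding-window power constraint, but we have not proved this.

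## APPENDIX I
## PROOF OF THEOREM 2

### A. Cost of the Reference

*Lemma 1:* Let $\theta>0$ and $t=e^\theta q/(1-q)$. For a budget $w'\le qL$ with $w'=qL-o(L^{1/3})$, the maximum-entropy protocol satisfies $\bar q\le q$ and

$$\theta(q-\bar q)+\bar D\le\big(\tfrac12+o(1)\big)(3\pi\sigma\theta/L)^{2/3}.$$

*Proof:* Admissibility gives $\bar q\le w'/L\le q$. Averaging the logarithms of the transition probabilities gives $\mathbb E h(\tilde q_i)+\bar q\log t=\log\Lambda$. Equivalently,

$$\theta(q-\bar q)+\mathbb E D(\tilde q_i\|q)=h(q)+q\log t-\log\Lambda .$$

Also, $\bar D\le\mathbb E D(\tilde q_i\|q)$.

Put $M=w'+1$ and $q_L=M/L$, and define $\mu$ by $\zeta=e^{\mu-Lh(q_L)}$. The relation $t^M=\zeta\Lambda^L$ becomes

$$\log\Lambda=h(q_L)+q_L\log t-\mu/L.$$

Since $q_L=q+o(L^{-2/3})$, it suffices to show that $\mu\sim\frac12(3\pi\sigma\theta)^{2/3}L^{1/3}$. As $t$ increases with $\zeta$, this follows if, for $\mu=\alpha L^{1/3}$ with any fixed $\alpha>0$, the corresponding weight satisfies

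$$\log t\to\log\frac q{1-q}+\frac{(2\alpha)^{3/2}}{3\pi\sigma}. \tag{14}$$

The substitution $x=y/(1-y)$ turns (5) into $F(x)=1$, where $F(x)=\zeta(1+x)^L/x^M$. The selected roots become the $w'$ roots of smallest modulus. By Jensen's formula,

$$J(r):=\log r+\frac1{2\pi}\int_{-\pi}^{\pi}\log|1-F(re^{\mathrm i\phi})|\,d\phi=\log\zeta-w'\log r+\sum_{F(x)=1}\log^+\frac r{|x|}.$$

Thus $J$ is convex in $\log r$, and (7) gives $\min_rJ(r)=\log t$.

Write $r=a/(1-a)$, and restrict $a$ to a small closed interval $\mathcal I$ centered at $q$. Then

$$\log|F|=\mu+LD(q_L\|a)+\frac L2\log\big(1-2a(1-a)(1-\cos\phi)\big). \tag{15}$$

The derivative of (15) with respect to $\cos\phi$ is at least $La(1-a)$. So the set of $\phi$ on which $|\log|F||\le u$ has measure $O(\sqrt{u/L})$. Moreover,

$$\big|\log|1-F|-\log^+|F|\big|\le-\log\big(1-e^{-|\log|F||}\big).$$

Replacing $\log|1-F|$ by $\log^+|F|$ therefore changes $J$ by at most

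$$O(L^{-1/2})\int_0^\infty\frac{\sqrt u}{e^u-1}\,du=o(1),$$

uniformly on $\mathcal I$.

Now drop the nonnegative term $LD(q_L\|a)$ from (15) and substitute $\phi=L^{-1/3}k$. Uniformly on $\mathcal I$,

$$J\ge\log\frac a{1-a}+\frac1{2\pi}\int\Big(\alpha-\frac{a(1-a)k^2}2\Big)^+dk-o(1)=\log\frac a{1-a}+\frac{(2\alpha)^{3/2}}{3\pi\sqrt{a(1-a)}}-o(1).$$

Equality holds up to $o(1)$ at $a=q_L$. At the endpoints of $\mathcal I$, the dropped term has order $L$, and $J\to\infty$. By convexity, the minimum of $J$ is attained inside $\mathcal I$. Shrinking $\mathcal I$ proves (14). ∎

### B. Primary Meets Rate Target

Call $Z$ *sub-Gaussian with scale* $b$ if $\mathbb E e^{uZ}\le e^{u^2b^2/2}$ for all real $u$. By Hölder's inequality, scales add under sums, whatever the dependence.

*Lemma 2:* For the maximum-entropy protocol, $\sum_{i=1}^k(\tilde E_i-\bar q)$ is sub-Gaussian with scale $\sqrt k/2$.

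*Proof:* We adapt the height-function argument of Cohn, Elkies, and Propp [13]. Give each admissible sequence on $(-n,n]$ a probability proportional to $t^{\text{number of ones}}$. On the states reachable from $0$, the transfer matrix is primitive, because zeros lead to state $0$ and remain there. By the Perron–Frobenius theorem, the law of slots $1,\dots,k$ converges to that of the stationary protocol. It therefore suffices to treat finite $n$.

Represent a sequence by its partial sums $S$, with $S_0=0$. The constraints $0\le S_{j+1}-S_j\le1$ and $S_{j+L}-S_j\le w'$ are preserved by pointwise maxima, pointwise minima, and the addition of constants. The weight $t^{S_n-S_{-n}}$ has the same product on $(S,S')$ as on $(S\vee S',S\wedge S')$.

Holley's inequality [14], in the form that allows zero probabilities [15], states the following. If two laws on a finite distributive lattice satisfy $\mathbb P_1(S\vee S')\mathbb P_0(S\wedge S')\ge\mathbb P_1(S)\mathbb P_0(S')$ for all $S,S'$, then $\mathbb P_1$ stochastically dominates $\mathbb P_0$. So raising prescribed values of $S$ raises its conditional law.

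Fix $S_0,\dots,S_{j-1}$, and suppose both values of $S_j$ are possible. The law for the larger value dominates the law for the smaller one. It is in turn dominated by the latter law shifted up by one. Hence the two conditional means of $S_k$ differ by at most one. The martingale that reveals $S_1,\dots,S_k$ thus has increments in intervals of length one, and Hoeffding's lemma gives the result. ∎

*Lemma 3:* For large $L$, the tracking protocol is safe, and $\langle\delta_i\rangle=o(L^{-2/3})$.

*Proof:* Define

$$e_i'=\sum_{k\le i}(1-1/\tau)^{i-k}\big[(\tilde E_k-\bar q)-(E_k-q_k)\big].$$

The terms $\tilde E_k-\bar q$ form a convex combination of sums over intervals whose mean length is at most $\tau$. By Lemma 2, their contribution has scale $\sqrt\tau/2$. The terms $E_k-q_k$ are martingale differences, and by Hoeffding's lemma their contribution also has scale $\sqrt\tau/2$. Since $d^2/\tau=\gamma^{-1/4}\log m$,

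$$\mathbb P\Big(\max_{i\le m}|e'_i|>d\Big)\le2me^{-d^2/(2\tau)}\le\frac1m .$$

Outside this event, induction shows that no clipping occurs and that $e_i=e_i'$ throughout. Every window then has at most $w'+2d<w$ erasures. Finally, $|\langle\delta_i\rangle|=|\mathbb Ee_m|/m\le(d+1)/m$. ∎

### C. Rate Analysis

*Lemma 4:* $\langle\delta_i^2\rangle\le2\sigma^2\bar D+o(L^{-2/3})$.

*Proof:* Put $\tilde\delta_i=\tilde q_i-\bar q$. Let $\psi(0)=0$, and let $\psi'(e)$ be the clipped value of $e/\tau$. Then $\psi\ge0$, and $\psi'$ is $1/\tau$-Lipschitz. Given the past, $e_i-e_{i-1}$ has mean $\tilde\delta_i-\delta_i$ and second moment $|\tilde\delta_i-\delta_i|$. Summing the expected increments of $\psi(e_i)$ gives

$$\langle\delta_i^2\rangle\le\langle\delta_i\tilde\delta_i\rangle+\frac{\langle|\tilde\delta_i|\rangle+\langle|\delta_i|\rangle}{2\tau}. \tag{16}$$

For real $u$, the variational formula for relative entropy gives

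$$u\tilde\delta_i\le D(\tilde q_i\|\bar q)+\log(1-\bar q+\bar qe^u)-u\bar q .$$

Take $u=\delta_i/\sigma^2$, which tends to zero uniformly. Since $\bar q\to q$, we obtain

$$\langle\delta_i\tilde\delta_i\rangle\le\sigma^2\bar D+\big(\tfrac12+o(1)\big)\langle\delta_i^2\rangle.$$

By Lemma 1 and Pinsker's inequality, $\langle|\tilde\delta_i|\rangle=O(L^{-1/3})$. Also, $1/\tau=o(L^{-1/3})$. So the last term in (16) is at most $o(L^{-2/3})+o(1)\langle\delta_i^2\rangle$. Rearranging proves the lemma. ∎

## APPENDIX II
## PROOF OF THEOREM 3

*Lemma 5:* In the sample-and-hold protocol, for all $i$, all $k\le K$, and all $x\ge0$,

$$\mathbb P(|S_i|>b_k+x/\beta_k)\le8e^{4-x}.$$

*Proof:* We may assume $x\ge4$. Suppose $S_i>b_k+x/\beta_k$, and let $j<i$ be the last time with $S_j\le b_k$.

By time $j+T_k$, every register of level at least $k$ has been refreshed. From then until time $i$, we have $\Theta_k=1$, and no higher register is negative. So the drift of $S$ is at most $-\beta_k$.

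During the first $T_k$ slots, the drift exceeds $\beta_k$ only if a register of some level $l>k$ still holds an old negative value. That lasts at most $T_l$ slots. The total contribution of such slots is at most $\sum_{l>k}\beta_lT_l\le1/\beta_k$. Therefore

$$\sum_{l=j+1}^i(q_l-\hat q)\le-\beta_k(i-j)+3/\beta_k .$$

Let $Z_i=\sum_{l\le i}(E_l-q_l)$, which is a martingale. If $(r-1)T_k<i-j\le rT_k$, then $Z_i-Z_j>(x-4+r)/\beta_k$. At time $j$ or time $i$, the martingale must then differ from its value at time $(i-rT_k)^+$ by more than half this amount. By the maximal Azuma–Hoeffding inequality, this has probability at most

$$2e^{-(x-4+r)^2/(2r)}\le2e^{4-x-r/2}.$$

The sum over $r\ge1$ is at most $4e^{4-x}$. Negative deviations are treated in the same way. ∎

## APPENDIX III
## TECHNICAL LEMMAS

### A. From Block Strategies to Codes

*Lemma 6:* Let $m=L^2$ if $\epsilon_0=0$, and $m=\max\{L^2,\lceil4L/\eta_L\rceil\}$ otherwise. Then every safe strategy of length $m$ satisfies (9), with shared or encoder-only ARQs.

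*Proof:* The randomness $\Omega$ selects one of finitely many maps from ARQ histories to inputs. Following Shannon [16], regard this map as one input letter of a memoryless channel with output $O^m$. Random coding over these letters achieves every rate below $I(\Omega;O^m)/m$.

Suppose $\epsilon_0>0$. Counting every window that straddles two blocks as violated, the expected fraction of violations is at most $(L+1)/m\le\eta_L/2$. By Markov's inequality, a random code is valid with probability bounded away from zero. Its error probability tends to zero in probability, so a valid and reliable code exists.

Suppose $\epsilon_0=0$. Run the strategy in simulation. Whenever the preceding $L-1$ simulated slots contain $w$ or more erasures, send $x_{\text{off}}$ and generate the simulated ARQ privately. Otherwise, send the intended input and use the real ARQ. Append $L$ silent slots to each block. No window is then ever violated.

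By safety, the real and simulated outputs can be coupled to differ in each slot with probability at most $1/m$. By Fano's inequality, the information per slot falls by at most $h(1/m)+m^{-1}\log(2|\mathcal Y|)$. The appended slots cost $O(L/m)$. Both terms are $O(1/L)$. ∎

### B. Noncrossing Brownian Motions

*Lemma 7:* Let $x_1,\dots,x_N$ be independent Brownian motions of variance $\sigma^2$ started at zero, and let $\Psi$ be as in (13). For $p>0$,

$$\liminf_{N\to\infty}\,\liminf_{T\to\infty}\,-\frac1{NT}\log\mathbb E e^{-p\Psi}\ge\tfrac12(3\pi\sigma p)^{2/3}.$$

*Proof:* Put $z_j(u)=g_j+x_j(u)-x_{j+1}(u)$. Integrating over the initial gaps $g_j$ gives

$$e^{-p\Psi}=(pT)^{N-1}\int\mathbb I_{\{z_j(u)>0\ \forall j,u\}}\exp\Big(-p\sum_j\int_0^Tz_j\,du\Big)\,dg.$$

By the Feynman–Kac formula, $\mathbb E e^{-p\Psi}=(pT)^{N-1}\int e^{-TH}\mathbf 1\,dg$. Here $H$ is the negative generator of the gap process plus the potential $p\sum_jz_j$, with Dirichlet conditions on the positive orthant. The function $e^{-H}\mathbf 1$ is at most a constant times $e^{-p\sum g_j}$, so it is square integrable. Therefore

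$$\mathbb E e^{-p\Psi}\le A_NT^{N-1}e^{-(T-2)\mathcal E_N},\qquad\mathcal E_N=\inf\operatorname{spec}H,$$

where $A_N$ does not depend on $T$.

Restoring the free motion of the center of mass does not change the bottom of the spectrum. So $\mathcal E_N$ is the infimum of

$$\mathcal Q(\psi)=\int\Big(\frac{\sigma^2}2|\nabla\psi|^2+p(x_1-x_N)\psi^2\Big)\,dx$$

over smooth $\psi$ of unit norm with compact support in $\{x_1>\dots>x_N\}$.

We use the standard IMS localization [17]. Choose a smooth $\chi$ supported in $(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(x-k)^2=1$. Put $\psi_{kl}=\psi\,\chi(x_1-k)\chi(x_N-l)$. Expanding the gradients gives

$$\mathcal Q(\psi)\ge\sum_{k,l}\mathcal Q(\psi_{kl})-A,\qquad\sum_{k,l}\|\psi_{kl}\|^2=1,$$

with $A$ independent of $N$.

On the support of $\psi_{kl}$, all coordinates lie in one interval of length $\ell=k-l+2$, and $x_1-x_N\ge\ell-4$. Extend $\psi_{kl}$ antisymmetrically and expand it in the sine basis of that interval. Only products of $N$ distinct modes occur. Hence its kinetic energy per unit squared norm is at least

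$$\frac{\sigma^2\pi^2}{2\ell^2}\sum_{j=1}^Nj^2\ge\frac{\sigma^2\pi^2N^3}{6\ell^2}.$$

It follows that

$$\mathcal E_N\ge\min_{\ell>0}\Big(\frac{\sigma^2\pi^2N^3}{6\ell^2}+p\ell\Big)-4p-A=\frac N2(3\pi\sigma p)^{2/3}-4p-A,$$

which proves the lemma. ∎
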